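\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Biquotients which are connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\R{\text{\bf R}}
\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\def\F{\text{\bf F}}
\def\HH{\text{\bf H}}
\def\Ca{\text{\bf Ca}}
\def\arrow{\rightarrow}
\def\qed{\ QED \vspace{0.2in}}
\def\rk{\operatorname{rank}}
\def\til{\widetilde}
\def\hat{\widehat}
\def\bar{\overline}

\begin{document}
\maketitle

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

Very few connected sums are known to carry metrics of nonnegative sectional curvature. Cheeger \cite{Cheeger} found such metrics on the connected sums of two projective spaces, now called Cheeger manifolds. Most other examples of nonnegative curvature are biquotients, that is, manifolds $K\backslash G/H$ where $G$ is a compact Lie group and $K$ acts freely on $G/H$. Totaro \cite{Totaro} decided which Cheeger manifolds are biquotients.

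Totaro's theorem takes the two summands to be standard. It leaves open whether a biquotient can be a sum of fake projective spaces, a Cheeger manifold with an exotic sphere attached, or a sum of some other kind. In this paper we drop all assumptions on the summands and list the biquotients which are nontrivial connected sums, in every dimension and with any fundamental group (Theorem \ref{main}). The answer is Totaro's list together with exactly three more manifolds. These three are homogeneous rational homology spheres, and one of them is the positively curved Berger 7-manifold.

The main step is a rigidity theorem: a simply connected biquotient with the integral cohomology ring of a Cheeger manifold is diffeomorphic to a Cheeger manifold, with a single exception (Theorem \ref{rigid}). The exception is the double of the disc bundle over $S^4$ bounded by the Gromoll-Meyer exotic sphere \cite{GM}. It splits as a connected sum topologically, but not smoothly.

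The closest earlier results, besides Totaro's, are the classification by Kapovitch and Ziller of biquotients with singly generated rational cohomology \cite{KZ}, and DeVito's work on simply connected biquotients of dimension at most 7 \cite{DeVito45, DeVito67} and on rationally 4-periodic biquotients \cite{DeVitoper}. In particular, Theorem \ref{rigid} is already known in dimensions 4 and 6. We rely throughout on Totaro's structure theory. Several of his examples are built from actions of cohomogeneity one, and our method is to prove that such an action is present in every reduced description of the manifold as a biquotient (Theorem \ref{structure}). This is also what lets us control the covering transformations when the manifold is not simply connected. The counting of degrees in sections \ref{simple} and \ref{sixteen}, and the use of Stiefel-Whitney classes, follow sections 7 and 8 of \cite{Totaro}.

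\tableofcontents

\section{Notation}

A connected sum of smooth closed connected manifolds is {\it nontrivial }if neither summand is a homotopy sphere. The group $G$ in $K\backslash G/H$ may be disconnected. As in \cite{Totaro}, $Sp(2a)$ is the group of type $C_a$, and $UT(S^k)$ is the unit tangent bundle of $S^k$. We write $V$ for the standard representation of $SU(2)$, and $V_i$ for that of the $i$th copy of $SU(2)$ in a product. Where an orthogonal representation is called for, the same symbols denote the underlying irreducible real representations; thus $V$ and $V_1\otimes V_2$ both have real dimension 4.

A {\it presentation }$M=G/H$ of a simply connected biquotient consists of a simply connected compact group $G$ and a connected compact group $H$ acting freely on $G$ through a homomorphism $H\arrow (G\times G)/Z(G)$. If $H$ is transitive on a simple factor of $G$, we can {\it remove }that factor and replace $H$ by a stabilizer, without changing $M$. The presentation is {\it reduced }if no factor can be removed. Reduced presentations exist by \cite[Lemma 3.3]{Totaro}. In a reduced presentation, suppose that a simple factor of $H$ acts nontrivially on an isomorphic factor $\Gamma$ of $G$. Then it acts on both sides, no other part of $H$ acts on $\Gamma$, and $\pi_3H\arrow\pi_3\Gamma$ is zero.

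We write $\deg G$ for the formal sum of the symbols $[d]$, one for each basis element of $\pi_{2d-1}G\otimes\Q$. These {\it degrees }are tabulated in \cite[Table 4.2]{Totaro}. A circle has degree 1. A simple group has degree 2 exactly once and its top degree exactly once, and only the groups $SU(k)$ have odd top degree. A simple factor $\Gamma$ of $G$ {\it contributes }the degrees of the cokernel of $\pi_*H\otimes\Q\arrow\pi_*\Gamma\otimes\Q$.

Here are the results that we need from \cite{Totaro}. In the first, an entry $\Gamma/K$ means that a simple factor $K$ of $H$ acts nontrivially on exactly one side of $\Gamma$.

\begin{theorem}[{\cite[Theorems 4.8 and 5.3]{Totaro}}]
\label{table}
In a reduced presentation, every simple factor $\Gamma$ of $G$ contributes at least one degree. If $\Gamma$ does not contribute its top degree, then either $\Gamma=SU(2k+1)$ and an isomorphic factor of $H$ acts by $g\mapsto hgh^t$, or we have one of $Spin(2k)/Spin(2k-1)$, $SU(2k)/Sp(2k)$, $Spin(7)/G_2$, $Spin(8)/G_2$, $E_6/F_4$. If $\Gamma$ contributes just one degree $d$, and $d\in\{2,3,4,5,6,8\}$, then it appears in the following table.
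$$\begin{array}{ll}
d=2: & SU(2);\ SU(3)\text{ with the action }hgh^t\\
d=3: & SU(3);\ Spin(6)/Spin(5)\\
d=4: & Sp(4);\ SU(4)/SU(3),\ Spin(7)/G_2,\ Spin(8)/Spin(7),\ Spin(8)/G_2\\
d=5: & SU(5)/SU(4),\ Spin(10)/Spin(9),\ SU(5)/Sp(4),\ SU(6)/Sp(6)\\
d=6: & G_2;\ SU(6)/SU(5),\ Sp(6)/Sp(4),\ Spin(12)/Spin(11),\\
 & Spin(i)/Spin(j)\text{ with } i=7,8 \text{ and } j=5,6\\
d=8: & SU(8)/SU(7),\ Sp(8)/Sp(6),\ Spin(16)/Spin(15),\\
 & Spin(i)/K\text{ with } i=9,10\text{ and } K=G_2,\ Spin(7),\ Spin(8)
\end{array}$$
\end{theorem}

The entry $SU(5)/Sp(4)$ occurs in the proof of \cite[Theorem 5.3]{Totaro}, although it falls outside the range given in the statement.

\begin{theorem}[{\cite[Theorem 6.1 and its proof]{Totaro}; \cite{KZ}}]
\label{spheres}
The simply connected biquotients which are rational homology spheres are $S^k$, $UT(S^{2k})$, $SU(3)/SO(3)$, the Berger space $Sp(4)/SU(2)_{10}$, the homogeneous spaces $G_2/SU(2)_3$, $G_2/SO(3)_4$ and $G_2/SO(3)_{28}$, the Gromoll-Meyer sphere, and one further biquotient of $G_2$ with the homology of $UT(S^6)$. The subscripts are Dynkin indices. In dimensions at least 5, a reduced presentation has $G$ and $H$ simple, and $H$ acts on only one side of $G$ except in the last two cases.
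\end{theorem}

By \cite[Theorem A]{KZ}, a simply connected biquotient with the integral cohomology ring of $\C\P^3$ is diffeomorphic to $\C\P^3$. So {\it no quotient of the Gromoll-Meyer sphere by a free circle action is a biquotient.}

\begin{lemma}[{\cite[Lemma 6.2]{Totaro}}]
\label{sp4}
Up to interchanging the sides and the factors, the free actions of $SU(2)^2$ on $Sp(4)$ are $(V_1\oplus V_2,\C^4)$ and $(V_1\oplus\C^2,V_2\oplus V_2)$. Both have quotient $S^4$. The actions $(V\oplus\C^2,\C^4)$, $(V\oplus V,\C^4)$ and $(V\oplus\C^2,V\oplus V)$ of $SU(2)$ have as quotients $S^7$, $UT(S^4)$ and the Gromoll-Meyer sphere.
\end{lemma}

\begin{lemma}[{Onishchik; see \cite[Lemmas 4.3 and 5.2]{Totaro}}]
\label{pairs}
Let $K\arrow\Gamma$ be a nontrivial homomorphism of simply connected simple groups with $\rk K\geq 2$ and $\deg\Gamma=\deg K+[d]$. Then it has Dynkin index 1, and $\Gamma/K$ is either $S^{2d-1}$, or $UT(S^d)$ with $d\geq 6$ even.
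\end{lemma}

The simple groups which are transitive on spheres are $Spin(s+1)$ on $S^s$, $SU(d)$ and $Sp(d)$ on $S^{2d-1}$, $G_2$ on $S^6$, $Spin(7)$ on $S^7$, and $Spin(9)$ on $S^{15}$. Each such sphere $\Gamma/K$ is the unit sphere of a representation. Isometries of a group always refer to a bi-invariant metric.

\begin{lemma}
\label{linear}
If $\Gamma/K$ is one of these spheres, then every isometry of $\Gamma$ which normalizes the right action of $K$ acts linearly on $\Gamma/K$.
\end{lemma}

{\bf Proof. }This is clear for $SU(2)/1$. Otherwise the isometry preserves the two sides, and so, up to a left translation, it is an automorphism $\psi$ with $\psi(K)=K$. In each case the pair $(\Gamma,K)$ determines the representation, so $\psi$ is induced by an orthogonal map. In each case the unit scalars commuting with $\Gamma$ are transitive on the $K$-fixed unit vectors. So the orthogonal map can be chosen to fix the base point, and then it agrees with $\psi$ on $\Gamma/K$. \qed

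\section{The connected sums that are biquotients}

By a Cheeger manifold we mean a nontrivial connected sum of two projective spaces over $\R$, $\C$, $\HH$ or the octonions $\Ca$. Orientations are as in \cite[section 2]{Totaro}.

\begin{theorem}
\label{main}
A closed connected manifold is both a biquotient and a nontrivial connected sum if and only if it is diffeomorphic to one of the following, where $k\geq 2$ and $e\geq 1$.

(1) $\R\P^k\#\R\P^k$, $\R\P^{2k}\#\C\P^k$, $\R\P^{4k}\#\HH\P^k$, $\R\P^{16}\#\Ca\P^2$.

(2) $\C\P^k\#\pm\C\P^k$, $\HH\P^k\#\pm\HH\P^k$, $\C\P^{2k}\#-\HH\P^k$, $\C\P^{4e+2}\#\HH\P^{2e+1}$, $\C\P^8\#-\Ca\P^2$, $\HH\P^4\#-\Ca\P^2$, $\Ca\P^2\#-\Ca\P^2$.

(3) The Berger space $Sp(4)/SU(2)_{10}$, $G_2/SU(2)_3$, $G_2/SO(3)_{28}$.
\end{theorem}

By \cite[Theorem 2.1]{Totaro}, (1) and (2) are exactly the Cheeger manifolds which are biquotients. So we have to show that the spaces in (3) split, and that every other biquotient which splits is a Cheeger manifold.

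Let $\xi$ be the vector bundle over $S^4$ associated to $V_1\otimes V_2$ for the second action of $SU(2)^2$ in Lemma \ref{sp4}. Its sphere bundle is the Gromoll-Meyer sphere. The double of its disc bundle is the biquotient
$$W=S(\xi\oplus\R)=(Sp(4)\times S^4)/SU(2)^2.$$

\begin{theorem}
\label{rigid}
A simply connected biquotient with the integral cohomology ring of a simply connected Cheeger manifold is diffeomorphic to a Cheeger manifold or to $W$.
\end{theorem}

\begin{lemma}
\label{W}
The manifold $W$ has the cohomology ring of $\HH\P^2\#-\HH\P^2$. It is not a nontrivial connected sum, and it is not homotopy equivalent to a Cheeger manifold.
\end{lemma}

{\bf Proof. }On $S^4$, the class $c_2V_2$ is a generator and $c_2V_1=2c_2V_2$. So $\xi$ has Euler number $\pm1$ and $\lambda:=p_1/2=\pm3$. The two zero sections diagonalize the intersection form of $W$ as $(1)\oplus(-1)$, and this form has no other orthogonal splitting. A summand of $W$ would therefore be a spin 8-manifold with $\hat A=(\lambda^2-\text{signature})/224=\pm8/224$, which is not an integer. Since 3 divides $p_1W$, the operation $P^1$ is zero on $H^4(W,\F_3)$, unlike on $\HH\P^2\#-\HH\P^2$. \qed

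\begin{corollary}
A biquotient which is homotopy equivalent to a simply connected Cheeger manifold is diffeomorphic to a Cheeger manifold.
\end{corollary}

We now prove the positive part of Theorem \ref{main}. The Berger space has $H_3=\Z/10$. The space $G_2/SU(2)_3$ has $H_3=\Z/3$, and it has 2-torsion because $G_2$ does. The space $G_2/SO(3)_{28}$ has $H_2=\Z/2$ and 7-torsion in $H_3$. So the next lemma applies to all three. For the Berger space, one could also appeal to the classification of 2-connected 7-manifolds \cite{CN}.

\begin{lemma}
Let $M$ be a simply connected rational homology sphere of dimension $n=7$ or $11$ whose homology has both 2-torsion and odd torsion. Then $M$ is a nontrivial connected sum.
\end{lemma}

{\bf Proof. }The complement of a disc in $M$ has finite homotopy groups. So it is homotopy equivalent to $X_1\times X_2$, where $X_1$ is 2-primary and $X_2$ is odd-primary. The inclusion $X_1\vee X_2\arrow X_1\times X_2$ is a homology equivalence, hence a homotopy equivalence, and so the attaching map of the top cell of $M$ is a sum of maps $f_i:S^{n-1}\arrow X_i$. Each complex $X_i\cup_{f_i}e^n$ satisfies Poincar\'e duality, since at each prime it is equivalent to $M$ or to $S^n$. Thus $M$ is homotopy equivalent to the union of two simply connected Poincar\'e pairs $(X_i,S^{n-1})$.

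By Browder's splitting theorem (\cite{Browder}, \cite[Theorem 12.1]{Wallbook}), such a decomposition of a smooth manifold of dimension at least 6 is realized by a smooth hypersurface. So $M=N_1\cup_\Sigma N_2$, with $N_i\simeq X_i$ and $\Sigma$ a homotopy sphere. It remains to show that $\Sigma$ is standard.

For $n=7$ this holds because $\Theta_6=0$. For $n=11$, the sphere $\Sigma$ has a unique stable framing, as $\pi_{10}SO=0$, and $\Theta_{10}$ imbeds in the stable stem $\pi_{10}^s$ \cite{KM}. Given a prime $\ell$, one of the $N_i$ is $\Z_{(\ell)}$-acyclic. The map $N_i\arrow BSO_{(\ell)}$ classifying its stable normal bundle is then null-homotopic. Since $\pi_{10}SO=0$, the null-homotopy can be taken to extend the one given by the framing of $\Sigma$. So the map from the Thom spectrum of $\Sigma$ to the sphere spectrum extends $\ell$-locally over the Thom spectrum of $N_i$. The Pontrjagin-Thom construction on $N_i$ now shows that the class of $\Sigma$ in $\pi_{10}^s$ vanishes at $\ell$. This holds for every $\ell$, so $\Sigma$ is standard. \qed

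\section{Restrictions on the summands}

\begin{lemma}
\label{cover}
Any connected biquotient can be written as $M=(G\times E)/\hat H$, where $G$ is a simply connected compact group, $E$ is a Euclidean space, and the Lie group $\hat H$ acts freely and properly by isometries of the two factors. The identity component $H$ of $\hat H$ is compact and acts trivially on $E$. Thus the universal cover $\til M$ is $(G/H)\times E$, and $\pi_1M=\hat H/H$ acts properly and cocompactly on $E$.
\end{lemma}

{\bf Proof. }Restricting to the identity component of the given group and passing to its universal cover, we write $M=(G\times\R^a)/U$. Here $U$ acts freely and properly by isometries which are composites of translations and automorphisms. The identity component of $U$ acts on $\R^a$ by the translations in some linear subspace. Let $E$ be the orthogonal complement of that subspace, and let $\hat H$ be the stabilizer of $E$. Every element of $U$ takes $E$ to a parallel subspace, and every orbit meets $G\times E$, so $M=(G\times E)/\hat H$. The other statements follow. \qed

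In particular, $\pi_1M$ is virtually abelian and $\til M$ has finitely generated homology. This settles Theorem \ref{main} for surfaces, and we assume from now on that $n=\dim M\geq3$.

Call a simply connected manifold {\it projective }if it has the integral cohomology ring of $\C\P^k$ or $\HH\P^k$ with $k\geq2$, or of $\Ca\P^2$. The following consequence of a theorem of Lambrechts is explained in \cite[section 2]{Totaro}.

\begin{lemma}
\label{elliptic}
Let $N_1\#N_2$ be a simply connected biquotient. If there is a field over which neither $N_i$ is a homology sphere, then both $N_i$ are projective.
\end{lemma}

{\bf Proof. }The fibration $\Omega G\arrow\Omega(G/H)\arrow H$ shows that the loop space homology of a biquotient grows polynomially over every field. By \cite[Theorem 3]{Lambrechts}, the cohomology of each $N_i$ over the given field is then generated by one element. That element has nonzero square, so it has even degree (in characteristic 2, by the Hopf invariant one theorem). Hence neither $N_i$ is a rational homology sphere, and the same argument applies to every field. So both integral cohomology rings are truncated polynomial rings, and \cite{AA} gives the result. \qed

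\begin{lemma}
\label{cases}
If a biquotient $M$ is a nontrivial connected sum $M_1\#M_2$, then, after ordering the summands, one of the following holds.

(1) $M$ is one of the three spaces in Theorem \ref{main}(3).

(2) $M_1$ and $M_2$ are projective.

(3) $\pi_1M_1=\Z/2$, $\til M_1$ is a homotopy sphere, and $M_2$ is projective.

(4) $\pi_1M_1=\pi_1M_2=\Z/2$, and both $\til M_i$ are homotopy spheres.
\end{lemma}

{\bf Proof. }Suppose that $M$ is simply connected and (2) fails. By Lemma \ref{elliptic}, one summand is a rational homology sphere. It has $\ell$-torsion for some prime $\ell$, and so the other summand is an $\F_\ell$-homology sphere. The latter must have torsion at a different prime. Thus $M$ is a rational homology sphere with torsion at two primes. All the spaces in Theorem \ref{spheres} other than the three in question have only 2-torsion, so (1) holds.

If neither summand is simply connected, then both fundamental groups are $\Z/2$, since their free product is virtually abelian. Then $\til M$ contains infinitely many punctured copies of each $\til M_i$. Its homology is finitely generated, so (4) holds.

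Finally, suppose that $M_2$ is simply connected and $M_1$ is not. For the same reason $\pi_1M_1$ is finite, say of order $k$, and the biquotient $\til M$ is the connected sum of $\til M_1$ and $k$ copies of $\pm M_2$. By Lemma \ref{elliptic}, both $M_2$ and the sum of $\til M_1$ with $k-1$ of these copies are projective. A projective manifold is not a nontrivial connected sum, so (3) holds. \qed

In case (2), Theorem \ref{main} follows from Theorem \ref{rigid} and Lemma \ref{W}. Cases (3) and (4) are treated in section \ref{nonsc}.

\section{Biquotients with the cohomology of a Cheeger manifold}

Until the end of section \ref{sixteen}, $M=G/H$ is a reduced presentation of a simply connected manifold of dimension $n=2m$ with
$$H^*(M,\Z)=\Z[x,y]/(xy,\ x^a\pm y^b),\qquad |x|=2p,\quad |y|=2q.$$
Here $p\leq q$ belong to $\{1,2,4\}$, $m=pa=qb$ with $a,b\geq2$, and $m=8$ if $q=4$. We call $(p,q)$ the {\it type }of $M$.

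This ring is a complete intersection, so it determines the rational homotopy groups of $M$. The cokernel of $\pi_*H\otimes\Q\arrow\pi_*G\otimes\Q$ has degrees $p+q$ and $m$, and
\begin{equation}
\label{deg}
\deg H=\deg G-[p+q]-[m]+[p]+[q].
\end{equation}
In particular, $G$ and $H$ have the same rank. By Theorem \ref{table}, either $G$ is simple, or $G=A\times B$ where $A$ contributes only $p+q$ and $B$ contributes only $m$. Since $\pi_1H=\pi_2M$ is torsion-free, the commutator subgroup of $H$ is simply connected.

Suppose that $G=A\times B$ and that the orbit space $A/H$ is an interval. Let $H_0$ be the isotropy group at the midpoint, and let $H_\pm\supset H_0$ be those at the ends. Then $M=E_-\cup E_+$, where $E_\pm$ is a disc bundle over $B/H_\pm$ with boundary $B/H_0$. We will prove the following precise form of Theorem \ref{rigid}.

\begin{theorem}
\label{structure}
The group $G$ is a product $A\times B$ of two simple factors. After interchanging them if necessary when $m=p+q$, the orbit space $A/H$ is an interval and one of the following holds.

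(1) $H_0$ acts on only one side of $B$, the quotient $B/H_0$ is $S^{n-1}$, and both maps $B/H_0\arrow B/H_\pm$ are Hopf fibrations of this sphere.

(2) $A=B=S^3$, and $H$ is a 2-torus acting with weights $u,u+sv$ on $A$ and $v,v$ on $B$, where $u,v$ is a basis of the characters and $s$ is odd.

(3) $M$ is diffeomorphic to $\HH\P^2\#\HH\P^2$.

(4) $M$ is diffeomorphic to $W$.
\end{theorem}

In case (1), each $E_\pm$ is the complement of a disc in a projective space, and the boundaries are identified by an orthogonal map. So $M$ is a Cheeger manifold. In case (2), $M$ is the nontrivial $S^2$-bundle over $S^2$, which is $\C\P^2\#-\C\P^2$. Thus Theorem \ref{rigid} follows. Note that if $B/H_0$ is a homogeneous sphere and $H_0$ is normal in $H_\pm$ with quotient $S^1$ or $SU(2)$, then $B/H_0\arrow B/H_\pm$ is automatically a Hopf fibration, by Lemma \ref{linear}.

The rest of this section collects the tools for the proof.

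\begin{lemma}
\label{rank}
If $G$ has two simple factors and $\Gamma$ is one of them, then every isotropy group of $H$ on $\Gamma$ has rank at most $\rk H-\rk\Gamma$.
\end{lemma}

{\bf Proof. }The isotropy group acts freely on the other factor, so its rank is at most the rank of that factor. \qed

Call a factor $\Gamma$ which contributes only degree $d$ {\it spherical }if there is a subgroup $K$ of $H$, trivial or a simple factor, which acts on one side of $\Gamma$ with $\Gamma/K=S^{2d-1}$. By Lemma \ref{linear}, $\bar H:=H/K$ then acts on this sphere through a real representation $\rho$. The isotropy groups of $H$ on $\Gamma$ map isomorphically to those of $\bar H$ on the sphere. We will constantly use three facts. The representation $\rho$ is not transitive on the sphere, since the presentation is reduced. It has no zero weight, by Lemma \ref{rank}. Its Euler class $e(\rho)$ pulls back to zero on $M$, since the associated sphere bundle over $M$ has a section.

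\begin{lemma}
\label{eight}
Let $\rho$ be an 8-dimensional real representation of a simply connected group which has no zero weight and is not transitive on $S^7$. Then only $SU(2)$ factors act, and $\rho$ is of one of two kinds:

(I) a sum of two nonisomorphic representations of the form $V_i$ or $V_i\otimes V_j$;

(II) $V_i\oplus V_i$, $(V_i\otimes V_j)^{\oplus2}$, $S^3V_i$, or $S^3V_i\otimes V_j$.

\noindent In case (II), $e(\rho)$ is a square modulo 2.
\end{lemma}

{\bf Proof. }Consider an irreducible summand on which a simple factor of rank at least 2 acts. Since it has no zero weight, it is either a 6-dimensional representation of $SU(3)$ or $SU(4)$, or an 8-dimensional representation which is transitive on $S^7$. In the first case the complement is trivial. So neither case occurs, and the list follows from the representation theory of $SU(2)$. Put $u_i=c_2V_i$. Up to sign, the Euler classes in (II) are $u_i^2$, $(u_i-u_j)^2$, $9u_i^2$ and $(9u_i-u_j)(u_i-u_j)$. \qed

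\begin{lemma}
\label{torsion}
Let $Y\arrow M$ be a principal $D$-bundle, where $D$ is a connected compact group with $H^*(BD,\Z)$ a polynomial ring and $Y$ is 2-connected. Suppose that $q=1$, or that $q=2$ and $H^4(Y,\Z)=0$. Then $H^*(Y,\Z)$ is torsion-free.
\end{lemma}

{\bf Proof. }The spectral sequence of $Y\arrow M\arrow BD$ shows that $x$ and $y$ come from $BD$. So for any field $F$, the map $H^*(BD,F)\arrow H^*(M,F)$ is onto. The target is a complete intersection, so the kernel is generated by a regular sequence of length $r=\rk D$. The $E_2$ term of the Eilenberg-Moore spectral sequence for $Y$ is therefore an exterior algebra on $r$ classes in $\operatorname{Tor}_1$, and the spectral sequence collapses. Thus $\dim H^*(Y,F)=2^r$ for every field $F$. \qed

The hypothesis on $D$ holds if its commutator subgroup is a product of groups $SU(k)$ and $Sp(2k)$.

\begin{lemma}
\label{middle}
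Suppose that $p<q$ and $b=2$. Then $w_{2q}M\equiv y$ modulo $(2,x)$, and no imbedded $2q$-sphere in $M$ has self-intersection $\pm2$.
\end{lemma}

{\bf Proof. }The Wu classes below degree $2q$ lie in the subring generated by $x$, which is closed under Steenrod squares. Since $v_{2q}y=y^2$, we have $v_{2q}\equiv y$ modulo $x$. This gives the first claim. The class $x$ restricts to zero on a $2q$-sphere, so the sphere is dual to a multiple of $y$. Its self-intersection is thus a square up to sign. \qed

\section{The group $G$ is not simple}
\label{simple}

\begin{lemma}
\label{g2}
The group $SU(2)^2$ cannot act freely by left translations on $Spin(8)/G_2$ or on $Spin(9)/G_2$.
\end{lemma}

{\bf Proof. }The space $Spin(8)/G_2=S^7\times S^7$ is the product of the unit spheres in two of the 8-dimensional representations of $Spin(8)$. If a 2-torus acts freely on it, then the kernel of each weight of one representation acts freely on the other sphere. Such a kernel cannot contain $(\Z/2)^2$. So no weight is divisible by 2, and in particular no weight is zero.

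For a free action of $SU(2)^2$, both representations thus appear in Lemma \ref{eight}, and they have the same pair of Dynkin indices. Up to order, the pairs of indices for the representations in that lemma are $(1,1)$, $(2,1)$, $(2,0)$, $(2,2)$, $(10,0)$ and $(10,2)$. So the indices determine the representation, and our two representations are isomorphic. But then some circle has a fixed point on both spheres, a contradiction.

Now suppose that $SU(2)^2$ acts freely on $Spin(9)/G_2$. We can assume that its maximal torus lies in $Spin(8)$. The torus acts freely on $Spin(8)/G_2$, so the only weight of $\R^9$ divisible by 2 is a single zero weight. An irreducible representation of $SU(2)^2$ with a zero weight has all its weights divisible by 2. So $\R^9$ has a trivial summand, and we are back in the first case. \qed

Suppose now that $G$ is simple. If $G$ does not contribute its top degree, we use Theorem \ref{table}. The action $hgh^t$ is not free. In the other cases, $p+q$ and $m$ must both occur in $\deg G-\deg K$. They are not both odd, so the only possibility is $Spin(8)/G_2$. Then $H=G_2\times SU(2)^2$ by (\ref{deg}), and since $G_2$ has finite centralizer this contradicts Lemma \ref{g2}.

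So $G$ has top degree $m$, and it also has the degree $p+q<m$. This rules out type $(4,4)$. We go through the other types, using (\ref{deg}). The Steenrod operations on the cohomology of Lie groups can be found in \cite{MT}.

{\it Type $(1,1)$. }Here $H$ has no degree 2, so $H$ is a 2-torus and $G$ is $SU(3)$, $Sp(4)$ or $G_2$. For the prime $\ell=m-1$, the ring $H^*(G,\F_\ell)$ is exterior on a class $z$ of degree 3 and on $P^1z$ (read $Sq^2z$ if $\ell=2$). In the spectral sequence of $G\arrow M\arrow BH$, the class $z$ transgresses to a unit times $xy$. Since $P^1(xy)$ is a multiple of $xy$, the class $P^1z$ survives. But $M$ has no cohomology in odd degrees.

{\it Type $(1,2)$. }Since $G$ has a degree 3, it is $SU(m)$. If $m>4$, then $H$ has a factor $SU(m-1)$ but no degree 3, which is absurd. So $m=4$, and $N=SU(4)/SU(2)^2$ is the circle bundle over $M$ with Euler class $\pm x$. By Lemma \ref{middle}, $w_4N\neq0$. On the other hand, the tangent bundle of $N$ is stably the difference of the adjoint bundles of $SU(4)$ and $SU(2)^2$ \cite{Singhof}. The adjoint representation of $SU(k)$ has $w_4=0$ for $k$ even, so $w_4N=0$.

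{\it Type $(2,2)$. }The group $G$ is one of $SU(m)$, $Sp(m)$, $Spin(m+1)$, $Spin(m+2)$, with $m\geq6$ even. Unless $G=Spin(8)$, the group $H$ has no degree 4, so its simple factors are $SU(2)$, $SU(3)$ or exceptional. This excludes $SU(m)$, for which $H$ has top degree $m-1$. It excludes $m\geq10$, since an exceptional group with top degree $m-2$ has no nontrivial representation of dimension at most $m+2$. It also excludes $Spin(10)$, for which $H$ has degrees $2,2,2,5,6$. As $G_2$ does not map nontrivially to $Sp(8)$, four pairs $(G,H)$ remain:
\begin{gather*}
(Spin(7),SU(2)^3),\qquad (Spin(8),Sp(4)\times SU(2)^2),\\
(Spin(9),G_2\times SU(2)^2),\qquad (Sp(6),SU(2)^3).
\end{gather*}
The first two contradict Lemma \ref{torsion} with $Y=G$. In the third, $G_2$ has only one imbedding up to conjugacy, so it acts on one side. Its centralizer has dimension 1, so Lemma \ref{g2} applies. In the fourth, $H^*(G,\F_2)$ is exterior on $z_3$, $z_7$ and $Sq^4z_7$. The quotient of $H^*(BH,\F_2)$ by the transgression of $z_3$ is $\F_2[x,y]$, and $z_7$ transgresses to $xy$. Since $Sq^4(xy)=xy(x+y)$, the class $Sq^4z_7$ survives, which is again a contradiction.

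{\it Type $(1,4)$. }Here $G$ is $SU(8)$ or $Spin(10)$. In the first case, $H$ would have a factor $SU(7)$ but no degree 5. In the second case, the commutator subgroup of $H$ is $Spin(8)$. It acts on only one side, since all its imbeddings have index 1 and $G$ does not contribute degree 2. So the circle bundle over $M$ with Euler class $\pm x$ is $UT(S^9)$. That manifold is stably parallelizable, contrary to Lemma \ref{middle}.

{\it Type $(2,4)$. }The groups $SU(8)$ and $Spin(10)$ are excluded, since $H$ would have a factor $SU(7)$ but no degree 6, or a factor $SU(5)$ but no degree 3. So $G$ is $Sp(8)$ or $Spin(9)$, and $H=Sp(4)^2$. By \cite[section 7]{Totaro}, the only such free action gives the quaternionic Grassmannian $Sp(8)/Sp(4)^2$. There $x^4$ is twice a generator of $H^{16}$, so the cohomology ring is not ours.

Thus $G=A\times B$ has two simple factors.

\section{Generators in degrees 2 and 4}

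In this section we prove Theorem \ref{structure} when $q\leq2$. We begin with an observation used for all three types.

\begin{lemma}
\label{euler}
Suppose that $m>p+q$ and that $A$ is spherical, with subgroup $K$ and representation $\rho$. Suppose that a simple factor $K'$ of $H$ acts trivially on $A$, and that $B/K'$ is a homotopy $(2m-1)$-sphere. Put $D=H/(K\times K')$. Then $H^*(BD,\Z)=\Z[x,y]$ and $e(\rho)=\pm xy$.
\end{lemma}

{\bf Proof. }By (\ref{deg}), $D$ has degrees $p$ and $q$. The fiber of $M\arrow BD$ is a $B/K'$-bundle over $S^{2(p+q)-1}$. So $H^*(BD,\Z)\arrow H^*(M,\Z)$ is an isomorphism in degrees below $2(p+q)$, and its kernel in degree $2(p+q)$ is generated by $e(\rho)$. \qed

{\it Type $(1,1)$. }The action $hgh^t$ on $SU(3)$ has isotropy group $SO(3)$, and nothing else can act on that factor. This contradicts Lemma \ref{rank}. So $A=SU(2)$ is spherical, with $K=1$. No simple factor of $H$ acts on $A$, since it would act by conjugation and $\rho$ would have a zero weight.

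If $m=2$, then also $B=SU(2)$, and $H$ is a 2-torus. Freeness means that any weight on $A$ and any weight on $B$ form a basis of the characters. Up to signs, the weights are therefore $u,u+sv$ and $v,v+tu$, with $1-st=\pm1$. If $st=2$, we can assume that $s=\pm1$, and then (1) holds with $H_0=1$. Otherwise we can assume that $t=0$. Then $s$ is odd, because the intersection form of $M$ is odd, and (2) holds.

If $m\geq3$, then the commutator subgroup $K'$ of $H$ is simple by (\ref{deg}), and $X=B/K'$ is a rational homology sphere. Lemma \ref{torsion} for $Y=S^3\times X$ shows that $X$ is a homotopy sphere. By Lemma \ref{euler}, the weights of $\rho$ are $\pm x$ and $\pm y$. So $A/H$ is an interval, $H_0=K'$, and the groups $H_\pm/H_0$ are circles acting freely on $X$. Hence $X$ is not the Gromoll-Meyer sphere, and Theorem \ref{spheres} gives (1).

\medskip
For the other two types we have $\pi_3M=0$. In type $(1,2)$, this is because the circle bundle with Euler class $x$ is 3-connected. So $\pi_3H\arrow\pi_3G$ is onto.

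\begin{lemma}
\label{spherical}
In types $(1,2)$ and $(2,2)$, the factor $A$ is spherical. In type $(2,2)$ with $m=4$, so is $B$.
\end{lemma}

{\bf Proof. }The second claim follows from the first by symmetry. By Theorem \ref{table}, we only have to consider $SU(3)$, $Sp(4)$ and $Spin(8)/G_2$. In the first two cases, the only simple factors which act on $A$ are copies of $SU(2)$.

Let $A=SU(3)$. Each side carries at most one copy of $SU(2)$, with index 1 or 4. Surjectivity on $\pi_3$ forces some copy to act on just one side, with index 1.

Let $A=Sp(4)$. The possible indices are 1, 2 and 10, and only the imbedding of index 1 commutes with another $SU(2)$. Some copy of $SU(2)$ has index 1 on one side and even index on the other. If the even index is zero, we are done. If not, a second copy must act on $A$, by Lemma \ref{rank}. It can only act on the first side, with index 1.

Finally, consider $Spin(8)/G_2$. Since $A$ contributes degree 4 only once, some factor $Sp(4)$, $SU(4)$ or $Spin(7)$ acts on the side opposite to $G_2$. As $H$ is semisimple, its image on that side lies, up to triality, in $Spin(7)$ or in $Spin(5)\cdot Spin(3)$. So on both sides, a maximal torus of $H$ maps into conjugates of the same 3-dimensional torus. This gives an isotropy group of rank at least $\rk H-3$, contrary to Lemma \ref{rank}. \qed

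We now write $K$, $\bar H$ and $\rho$ for the data of the spherical factor $A$. Then $\deg\bar H=\deg B-[m]+[p]+[q]$.

\begin{lemma}
\label{kprime}
Suppose that the type is $(1,2)$, or $(2,2)$ with $m>4$. Then either the hypotheses of Lemma \ref{euler} hold, with $K'$ acting on only one side of $B$, or the type is $(1,2)$ and $B=Sp(4)$.
\end{lemma}

{\bf Proof. }In type $(1,2)$, $\bar H$ has two simple factors and a 1-dimensional center. A simple factor of rank at least 2 which acted on $S^5$ would be transitive or would give a zero weight. Some $SU(2)$ factor does act, since otherwise $e(\rho)$ would be a nonzero multiple of $x^3$, whereas $x^3\neq0$ on $M$.

In type $(2,2)$, $\bar H$ has three simple factors, and only $SU(2)$ factors act on $S^7$ by Lemma \ref{eight}. At least two of them act. Otherwise, $M$ would fiber up to homotopy over the homotopy quotient of $S^7$ by $SU(2)$, which is a rational 4-sphere. The fiber would be the quotient of $B$ by a group of the same rank, and so its rational cohomology would be in even degrees. Then $M$ would have a nonzero class of degree 4 with square zero, which is false for $m>4$.

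In both types, the remaining simple factor $K'$ of $\bar H$ has $\deg K'=\deg B-[m]$. If $K'$ has rank at least 2, then it acts trivially on $A$, hence freely on $B$, and Lemma \ref{pairs} applies. It acts on only one side, since otherwise a long root subgroup would have conjugate images on the two sides. So $X:=B/K'$ is $S^{2m-1}$, or $UT(S^m)$ with $m\geq6$. If $K'$ has rank 1, then $B$ is $Sp(4)$, with $m=4$, or $G_2$, with $m=6$. In the last case put $X=G_2$.

It remains to exclude $X=UT(S^m)$ and $X=G_2$. Let $Y$ be $G/(K\times K')$ or $G/K$, respectively. This is an $X$-bundle over $S^5$ or $S^7$. It is 2-connected with $H^4(Y,\Z)=0$, and by the Wang sequence the group $H_{m-1}X=\Z/2$ injects into $H_{m-1}Y$. But $Y$ is a principal bundle over $M$ for a group whose simple factors are copies of $SU(2)$. This contradicts Lemma \ref{torsion}. \qed

{\it Type $(1,2)$. }In the first case of Lemma \ref{kprime}, put $D=H/(K\times K')$ and $t=0$. In the second case, put $D=\bar H$, and let $t\in H^4(BD,\Z)$ be the transgression of a generator of $H^3(B,\Z)$. In the second case, the spectral sequence of $M\arrow BD$ shows that $H^*(BD,\Z)=\Z[x,y,t]$, and that the relations of $M$ in degree 6 are generated by $xt$ and $e(\rho)$. So in both cases $e(\rho)\equiv\pm xy$ modulo $t$.

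Since $\rho$ has no zero weight and some $SU(2)$ factor acts, there are two possibilities. One is the tensor product of the adjoint representation of an $SU(2)$ factor with a character. Its Euler class is a multiple of $x^3$ modulo 2, so this does not occur. The other is $\rho=U\oplus L$, where $L$ is a character and $U$ restricts to $V_i$ or $V_i\otimes V_j$ on the commutator subgroup. Then $e(L)=\pm x$, so the kernel of $L$ is the commutator subgroup of $D$. It follows that $A/H$ is an interval, with $H_-/H_0=S^3$ and $H_+/H_0$ a circle group.

In the first case, $H_0=K'$ and (1) holds. In the second case, $H_-\cong SU(2)^2$ acts freely on $Sp(4)$, and $H_0$ is a factor or the diagonal in it. By Lemma \ref{sp4}, $B/H_0$ is $S^7$, $UT(S^4)$ or the Gromoll-Meyer sphere. The last is impossible, because $H_+/H_0$ acts freely on it. If $B/H_0=UT(S^4)$, then the zero section of $E_-$ is a 4-sphere with self-intersection $\pm2$, contrary to Lemma \ref{middle}. So $H_0$ acts on one side by $V\oplus\C^2$ and is a factor of $H_-$, and (1) holds.

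{\it Type $(2,2)$ with $m>4$. }By Lemma \ref{euler}, $D=SU(2)^2$ and $e(\rho)$ is not a square modulo 2. So $\rho$ is $V_1\oplus V_2$ or $V_1\oplus(V_1\otimes V_2)$. In both cases $D$ acts on $S^7$ with cohomogeneity one, trivial principal isotropy group, and singular isotropy groups isomorphic to $SU(2)$. Thus (1) holds.

{\it Type $(2,2)$ with $m=4$. }Both factors are spherical, say with subgroups $K_A$, $K_B$ and representations $\rho_A$, $\rho_B$. We first show that at least one of the two representations is of kind (I).

By Lemma \ref{eight}, every simple factor of $H$ other than $K_A$ and $K_B$ is $SU(2)$. If $K_A$ has rank at least 2, then $K_A\neq K_B$, since otherwise $G$ would have the top degree of $K_A$ twice and $H$ would have it only once. So $K_A$ acts trivially on $B$, and we can divide by it. The same goes for $K_B$. This gives $M=(X_A\times X_B)/D$, where $D$ is a power of $SU(2)$ and each of $X_A$, $X_B$ is $S^7$ or $Sp(4)$. For each of them, the generator of $H^7$ transgresses to the corresponding Euler class, modulo the transgression of $H^3$. So the 2-dimensional kernel of $S^2H^4(M,\F_2)\arrow H^8(M,\F_2)$ is spanned by $e(\rho_A)$ and $e(\rho_B)$. If both were squares, then every square would vanish, whereas $x^2\neq0$.

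We can therefore assume that $\rho=\rho_A$ is of kind (I). It involves two or three $SU(2)$ factors, and $A/H$ is an interval with $H_\pm/H_0=S^3$. If $\bar H$ has a factor $K'$ of rank at least 2, then $H_0=K'$. As in Lemma \ref{kprime}, $K'$ acts on one side of $B$ with quotient $S^7$, and (1) holds.

Otherwise $\bar H=SU(2)^3$ and $B=Sp(4)$. For each representation of kind (I), the groups $H_\pm$ are isomorphic to $SU(2)^2$, and $H_0$ is a factor or the diagonal in each. By Lemma \ref{sp4}, there are three possible actions of $H_0$ on $B$.

If the action is $(V\oplus\C^2,\C^4)$, then $H_0$ is a factor of both $H_+$ and $H_-$, and (1) holds.

If the action is $(V\oplus\C^2,V\oplus V)$, then $H_+$ and $H_-$ have the same image in $B\times B$, namely the product of the two projections of $H_0$. So $M$ is the double of the disc bundle of $\xi$, and (4) holds.

If the action is $(V\oplus V,\C^4)$, then the zero sections of $E_\pm$ are disjoint 4-spheres with self-intersection $\pm2$. Each normal bundle is either $V_1\otimes V_2$ for the first action in Lemma \ref{sp4}, or $V_1$ for the second. So $\lambda=p_1/2$ takes the value $0$ or $\pm2$ on each sphere. The form $(1)\oplus(-1)$ does not represent $\pm2$, so $M$ is definite, and the two spheres are $(1,1)$ and $(1,-1)$ in an orthonormal basis. The coordinates of $\lambda$ in that basis are odd, and so both are $\pm1$. By Wall \cite{Wall}, the intersection form and $\lambda$ determine a 3-connected 8-manifold up to connected sum with a homotopy sphere. Thus $M=\HH\P^2\#\HH\P^2\#\Sigma$. Kramer and Stolz showed that $\HH\P^2\#\Sigma$ is diffeomorphic to $\HH\P^2$ \cite[Theorem A]{KS}. So (3) holds.

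\section{Generators in degree 8}
\label{sixteen}

Now $q=4$ and $n=16$. Let $K_A$ and $K_B$ be the simple factors of $H$ attached to $A$ and $B$ by Theorem \ref{table}. If $A=G_2$, let $K_A$ be a factor $SU(2)$ or $SU(3)$ which acts nontrivially on it; one exists because $A$ does not contribute degree 2. Every group in the rows $d=5$ and $d=8$ of the table has degree 4 exactly once, and $Spin(8)$ is the only simple group which has degree 4 twice.

We use one more standard fact. Let $\sigma$ be a nontrivial 8-dimensional real representation of $Spin(8)\subset Spin(9)$, and let $Spin(7)_\sigma$ be the stabilizer of a unit vector. Then $Spin(9)/Spin(7)_\sigma\arrow S^8$ is the unit tangent bundle if $\sigma$ is the vector representation, and it is the Hopf fibration of $S^{15}$ otherwise.

{\it Type $(4,4)$. }By (\ref{deg}), $H$ has two simple factors and has degree 4 four times. So $H=Spin(8)^2$ and $A=B=Spin(9)$. Each side of $A$ or $B$ carries at most one factor of $H$, with index 1, and $\pi_3H\arrow\pi_3G$ is a rational isomorphism. Hence no factor of $H$ acts on both sides of $A$ or of $B$. Also, it is impossible for both factors to act on both $A$ and $B$, as the rows of the matrix would be $\pm(1,-1)$.

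So we can assume that only $K_B$ acts on $B$, and that the other factor is $K_A$. Then $K_B$ acts on $A/K_A=S^8$ trivially or by $\sigma\oplus\R$, and $M$ is the associated $S^8$-bundle over $B/K_B=S^8$. The trivial and vector representations give $S^8\times S^8$, whose intersection form is even. So $\sigma$ is a spin representation, and (1) holds.

{\it Type $(1,4)$. }Now $H$ has two simple factors and has degree 4 three times. So the factors are $Spin(8)$ and $K_A$, and
$$\deg B=[2]+[4]+[6]+[8]-(\deg A-\deg K_A-[5]).$$
This excludes $SU(5)/Sp(4)$ and $SU(6)/Sp(6)$, so that $A/K_A=S^9$. The table then shows that $K_B=Spin(8)$ and $B=Spin(9)$. If $K_B$ acted trivially on $A$, then $e(\rho)$ would be a nonzero multiple of $x^5$, whereas $x^5\neq0$ on $M$. So $A=Spin(10)$ and $\rho=\sigma\oplus L$ for a nontrivial character $L$. The factor $K_A=Spin(9)$ acts trivially on $B$.

The kernel of $L$ in $\bar H$ is an isotropy group on $S^9$. So its quotient by $K_B$ acts freely on $B/K_B=S^8$. That action is by rotations, and hence the kernel is just $K_B$. It follows that $A/H$ is an interval, $H_0=Spin(7)_\sigma$, $H_-=Spin(8)$, and $H_+/H_0$ is a circle group. By Lemma \ref{middle}, $E_-$ is not the tangent disc bundle of $S^8$. So $\sigma$ is a spin representation, and (1) holds.

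{\it Type $(2,4)$. }Here $H$ has three simple factors, and the table shows that $K_A$ and $K_B$ are not isomorphic. The third factor $J$ has $\deg J=[2]+[4]+\alpha+\beta$, where
\begin{align*}
\alpha&=\deg A-\deg K_A-[6]\in\{0,\ -[3],\ [4],\ [4]-[3]\},\\
\beta&=\deg B-\deg K_B-[8]\in\{0,\ -[4],\ [4],\ [5],\ [5]-[4],\ [5]+[4]\}.
\end{align*}
All the degrees of $J$ are among 2, 4 and 5, so $J$ is $SU(2)$ or $Sp(4)$. Therefore either $\alpha=\beta=0$, or $\beta=-[4]$.

Suppose that $\alpha=\beta=0$. Then $J=Sp(4)$, and $K_B$ is $SU(7)$, $Sp(6)$, $Spin(15)$ or $Spin(7)$. If $A=G_2$, then only $K_A=SU(2)$ acts on $A$, contrary to Lemma \ref{rank}. If $A/K_A=Spin(7)/Spin(5)$, then $K_B$ acts trivially on it and $J$ has a fixed point, again contrary to Lemma \ref{rank}. Otherwise $A/K_A=S^{11}$, and $\rho$ is a 12-dimensional representation of $J\times K_B$ with no zero weight. Its irreducible summands can only be the 8-dimensional representations of $Sp(4)$ and $Spin(7)$, or the 12-dimensional representation of $Sp(6)$. So $\rho$ is the last of these. But that representation is transitive on $S^{11}$, a contradiction.

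So $\beta=-[4]$, which means that $B/K_B=Spin(9)/Spin(8)=S^8$. Suppose that $K_B$ acts trivially on $A$. A maximal torus of $H/K_B$ has a fixed point on $S^8$, so $H/K_B$ acts freely on $A$. Then $M$ is an $S^8$-bundle over an 8-manifold, and $x$ is pulled back from the base. This contradicts $x^4\neq0$.

Hence $Spin(8)$ acts nontrivially on $A$, as does $K_A$. This forces $A/K_A=Spin(12)/Spin(11)$, so that $J=SU(2)$ and $\rho=\sigma\oplus V$. The factor $K_A$ acts trivially on $B$. Thus $A/H$ is an interval, $H_0=Spin(7)_\sigma$, $H_-=Spin(8)$ and $H_+=H_0\times SU(2)$. As before, Lemma \ref{middle} shows that $\sigma$ is a spin representation, and (1) holds.

This completes the proofs of Theorems \ref{structure} and \ref{rigid}.

\section{Symmetric presentations of spheres}

A covering transformation may permute the simple factors of $G$, and then we cannot remove them one at a time. The following lemma deals with that difficulty.

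\begin{lemma}
\label{symmetric}
Let $S=G/H$ be a presentation, not necessarily reduced, of a manifold diffeomorphic to $S^s$. Let $F$ be a group of isometries of $G$ which normalizes $H$ and permutes the simple factors of $G$ transitively.

(1) If $s\geq5$, then $G$ is simple and $H$ acts on only one side. In particular, $F$ acts linearly on $S$.

(2) If $s=4$, and $F$ is generated by $H$ and an element $\tau$ which induces a free involution of $S$, with $\tau^2\in H$, then that involution is smoothly conjugate to the antipodal map.
\end{lemma}

{\bf Proof. }Write $G=\Gamma_1\times\cdots\times\Gamma_k$, with each $\Gamma_i$ isomorphic to $\Gamma$.

(1) Reducing the presentation and applying Theorem \ref{spheres} shows that $\Gamma$ is transitive on $S^s$. From the list before Lemma \ref{linear}, every proper connected closed subgroup of $\Gamma$ has codimension greater than $s/2$. Indeed, the smallest codimensions for $Spin(s+1)$, $SU(d)$, $Sp(d)$, $G_2$, $Spin(7)$ and $Spin(9)$ are $s$, $2d-2$ (or 5 if $d=4$), $2d-4$, 6, 6 and 8.

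Since $S$ is 4-connected, $H$ is a product of $k$ simple factors, each of which maps nontrivially to $\Gamma$. Their codimensions in $\Gamma$ add up to $s$. So exactly one factor $K$ is not isomorphic to $\Gamma$. It is normalized by $F$, and so it acts nontrivially on every $\Gamma_i$.

Suppose that $k\geq2$. Each of the other $k-1$ factors fills up any side on which it acts. So at most one of them acts on each $\Gamma_i$, and by symmetry exactly one does. By symmetry again, they all act on the same number of the $\Gamma_i$. Hence $k-1$ divides $k$, that is, $k=2$. Removing $\Gamma_2$ now gives a reduced presentation in which $K$ acts on both sides of $\Gamma_1$. This contradicts Theorem \ref{spheres}. So $k=1$, and the claim follows from Theorem \ref{spheres} and Lemma \ref{linear}.

(2) Here $k\leq2$ and $\deg H=k\deg\Gamma-[4]+[2]$. The involution acts by $-1$ on $\pi_4S$, which injects into $\pi_3H$. An automorphism of $H$ acts on $\pi_3H$ by permuting the standard generators, so $\tau$ must interchange two simple factors $K_1$ and $K_2$. We use that $Sp(4)$ is the only simple group whose degrees of odd multiplicity are exactly 2 and 4.

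If $k=1$, then $H=K_1\times K_2$, and so $\Gamma=Sp(4)$ and $H=SU(2)^2$. Only the first action in Lemma \ref{sp4} is symmetric in the two factors. So $S=Spin(5)/Spin(4)$, and Lemma \ref{linear} applies.

If $k=2$, then the third factor $K_3$ of $H$ is $Sp(4)$, and $\deg K_1=\deg\Gamma-[4]$. By symmetry, $K_3$ acts in the same way on $\Gamma_1$ and $\Gamma_2$. If $\Gamma=Sp(4)$, then $K_3$ acts on just one side of each, to leave room for $K_1$. The quotient $G/K_3$ is then $\Gamma$ with a bi-invariant metric, and we are in the case $k=1$.

Otherwise, by Lemma \ref{pairs}, any nontrivial homomorphism $K_1\arrow\Gamma$ has quotient $S^7$ and a centralizer of dimension at most 1. So each $\Gamma_i$ carries $K_3$ on one side and exactly one of $K_1$, $K_2$ on the other. Then $Sp(4)$ acts freely and linearly on $G/(K_1\times K_2)=S^7\times S^7$. This is impossible, since $Sp(2)\subset Sp(4)$ has a nonzero fixed vector in every 8-dimensional real representation of $Sp(4)$. \qed

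\section{Connected sums which are not simply connected}
\label{nonsc}

We finish the proof of Theorem \ref{main} by treating cases (3) and (4) of Lemma \ref{cases}. Write $M=(G\times E)/\hat H$ as in Lemma \ref{cover}. A {\it block }is the product of the simple factors of $G$ in one $\hat H$-orbit. If $H$ is transitive on a block, we remove the block and replace $\hat H$ by a stabilizer. So we can assume that $H$ is transitive on no block. Then any reduction of the presentation $G/H$ keeps at least one simple factor from each block.

{\it Case (3). }Here $E=0$. Let $\tau$ be the covering involution of $\til M=G/H$. It interchanges the two copies of $M_2$, so $\til M$ has the cohomology ring considered above, with $p=q$ and $y=\tau^*x$. Its Lefschetz number is zero, so it reverses orientation, and $x^a=-y^a$. Choose a reduction of the presentation, with factors $A$ and $B$. The manifold $\til M$ has signature zero and is a nontrivial connected sum, so case (1) or (2) of Theorem \ref{structure} holds.

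The factors $A$ and $B$ lie in different blocks. For otherwise $G=A\times B$, and $\tau$ interchanges the factors. Then $m=2p$, and $\tau$ acts nontrivially on the odd rational homotopy of $\til M$. But that vector space is dual to the span of the relations $xy$ and $x^2+y^2$, both of which are fixed by $\tau$.

So $G=G_A\times G_B$, where the blocks $G_A\supset A$ and $G_B\supset B$ have at most two factors each. Let $C$ be the product of the removed factors. The orbit space $(A\times C)/H$ is the interval of Theorem \ref{structure}. The inverse image in $A\times C$ of an $H$-orbit in $G_A$ is a connected invariant submanifold of positive codimension, and hence is a single orbit. So $G_A/H$ is the same interval, and $\tau$ acts on it by an isometry.

This isometry reverses the interval. In case (1), that is because the cohomology ring determines the set $\{\pm x,\pm y\}$, so that $x$ and $y$ belong to different halves $E_\pm$. In case (2), it is because the zero section of $E_-$ has nonzero self-intersection and $\tau$ reverses orientation. Thus $M$ is obtained from $E_-$ by dividing its boundary $S=B/H_0$ by $\tau$. For a point $g$ in the middle orbit of $G_A$, we have $S=G_B/H_g$ and $S/\tau=G_B/\hat H_g$, and $\hat H_g$ is transitive on the factors of $G_B$.

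If $n\geq6$, then Lemma \ref{symmetric}(1) shows that $G_B=B$ and that $\tau$ is linear on the sphere $B/H_0$. Being free, it is the antipodal map. So $M$ is the union of a punctured projective space and a punctured $\R\P^n$, glued by an orthogonal map. That is, $M$ is a Cheeger manifold.

If $n=4$, then $B=S^3$, and $H_0$ is a group of complex scalars of odd order $|s|$, where $s=1$ in case (1). If $G_B$ has two factors, then $H_g$ has dimension 3 and is transitive on the removed one. So its identity component is $SU(2)$, and by symmetry it acts on one side of each factor. Dividing by it identifies the quotient of $G_B$ with the round sphere $B$. Thus, whether $G_B$ has one factor or two, $S/\tau$ is the quotient of $B$ by a free orthogonal action of a group of order $2|s|$ containing $H_0$. An element of order 2 in this group must be $-1$, so $\tau$ is induced by $-1$.

In case (1), we conclude as before. In case (2), it follows that $M$ is the $\R\P^2$-bundle over $S^2$ associated to the plane bundle of Euler number $s$. The structure group is $SO(3)$, so this bundle depends only on $s$ modulo 2. Taking $s=1$ gives $M=\R\P^4\#\C\P^2$.

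{\it Case (4). }Here $E=\R$, and $S=G/H$ is a homotopy $(n-1)$-sphere. The group $\pi_1M=\Z/2*\Z/2$ has no nontrivial finite normal subgroup, so it acts faithfully on $\R$. It is generated by two reflections $\tau_1$ and $\tau_2$, which act freely on $S$. Thus $M$ is obtained from $S\times[0,1]$ by dividing the two ends by $\tau_1$ and $\tau_2$. The sphere which splits $M$ lifts to $S\times\R$ and is $h$-cobordant to $S$. So $S$ is not the Gromoll-Meyer sphere, and by Theorem \ref{spheres} it is diffeomorphic to $S^{n-1}$. A reduced presentation of a sphere has only one simple factor, so $G$ is a single block.

If $n\geq6$, then Lemma \ref{symmetric}(1) shows that $\tau_1$ and $\tau_2$ both act as the antipodal map, for the same linear structure on $S$. Hence $M=\R\P^n\#\R\P^n$.

If $n\leq5$, then each $\tau_i$ is smoothly conjugate to the antipodal map. This is classical for $n=3$, and it is Livesay's theorem \cite{Livesay} for $n=4$. For $n=5$, consider the group generated by $H$ and $\tau_i$, remove those of its blocks on which $H$ is transitive, and apply Lemma \ref{symmetric}(2). So $M$ is the union of two punctured copies of $\R\P^n$ along a diffeomorphism of $S^{n-1}$. For $n\leq5$, every such diffeomorphism extends over the disc \cite{Smale, Cerf, KM}. Once more $M=\R\P^n\#\R\P^n$, and the proof of Theorem \ref{main} is complete. \qed

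\end{document}
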